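\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\operatorname{span}}

\title{Real- and complex-representable matroids are strongly fractal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mayhew, Newman and Whittle conjectured that, for an infinite field $K$, the $n$-element excluded minors for $K$-representability asymptotically outnumber the $n$-element $K$-representable matroids by an unbounded factor. We prove this for $\mathbb R$, $\mathbb C$, $\mathbb Q_p$, all algebraically closed fields, and more generally for every field with a subfield that is large in the sense of Pop. For these fields there are $2^{n^3/4-\Theta(n^2\log n)}$ representable matroids and $2^{n^3/2-\Theta(n^2\log n)}$ excluded minors on $n$ elements. The first estimate proves Nelson's conjecture that his upper bound $2^{n^3/4}$ is tight up to lower-order terms in the exponent. We also show that the sparse paving matroids with at most $k$ circuit-hyperplanes are strongly fractal exactly when $k\ge 2$, and we disprove a conjecture of Mayhew, Newman and Whittle on weakly fractal classes.
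\end{abstract}

\maketitle

\section{Introduction}

Let $\cM$ be a minor-closed class of matroids. Let $m_n$ be the number of its $n$-element members and $x_n$ the number of its $n$-element excluded minors, both up to isomorphism, and put
\[
\Gamma_{\cM}(n)=\frac{x_n}{m_n+x_n}.
\]
The class is \emph{strongly fractal} if $\Gamma_{\cM}(n)\to1$, and \emph{weakly fractal} if this holds along a subsequence. A matroid is \emph{representable} if it is representable over some field. Logarithms are to base two.

\subsection*{Previous results}
Fractal classes were introduced by Mayhew, Newman and Whittle \cite{MNW21}. Their main theorem is that strongly fractal classes exist: the class $\cP_k$ of sparse paving matroids with at most $k$ circuit-hyperplanes is strongly fractal for $k\ge3$. In these examples $m_n$ and $x_n$ grow polynomially. Their motivating conjecture \cite[Conjecture~1.2]{MNW21} is that the class of $K$-representable matroids is strongly fractal for every infinite field $K$. To our knowledge this was not known for any field. The evidence was that every $K$-representable matroid is a minor of an excluded minor \cite{MNW09}, a result strengthened by Campbell and Geelen \cite{CG}.

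Let $R_n$ be the number of representable matroids on $[n]=\{1,\dots,n\}$. Following work of Alon \cite{Alon} and of R\'onyai, Babai and Ganapathy \cite{RBG}, Nelson \cite[Theorem~3.1]{Nelson} proved that for $n\ge 12$ at most $2^{r(n-r)(n-(3/2)\log n+5)}$ of them have rank $r$. Hence
\begin{equation}\label{eq:nelson}
\log R_n\le \tfrac14n^3-\tfrac38n^2\log n+O(n^2).
\end{equation}
He conjectured \cite[Section~1]{Nelson} that the leading term $n^3/4$ is correct.

\subsection*{New results}
A field $K$ is \emph{large} (or \emph{ample}) if it is existentially closed in the Laurent series field $K((\eps))$. This means that every finite system of polynomial equations and inequations over $K$ that has a solution in $K((\eps))$ has a solution in $K$. The notion is due to Pop \cite{Pop}. Large fields are infinite. They include all algebraically closed, separably closed, real closed and pseudo algebraically closed fields, and all fields with a nontrivial henselian valuation; see \cite[Section~2]{BF}. In particular $\mathbb R$, $\mathbb C$, $\mathbb Q_p$, $\overline{\mathbb F}_p$ and $\mathbb F_p((t))$ are large.

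\begin{theorem}\label{thm:main}
Let $K$ be a large field. Let $\cM$ be a minor-closed class of representable matroids that contains every $K$-representable sparse paving matroid. Then
\[
\log m_n=\tfrac14n^3-\Theta(n^2\log n)
\qquad\text{and}\qquad
\log x_n=\tfrac12n^3-\Theta(n^2\log n).
\]
The lower bound on $x_n$ holds even if we count only excluded minors that are sparse paving and are representable over no field.
\end{theorem}

Together with \eqref{eq:nelson}, this has the following immediate consequences.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(a)] If a field $F$ has a large subfield, then the class of $F$-representable matroids is strongly fractal. So is the class of all representable matroids. In each case $x_n=m_n^{2+o(1)}$ and $1-\Gamma_{\cM}(n)=2^{-(1/4+o(1))n^3}$.
\item[(b)] $\log R_n=\frac14n^3-\Theta(n^2\log n)$.
\end{enumerate}
\end{corollary}

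Squaring is essentially the largest gap possible. A matroid $M$ on $[n]$ is determined by $M\backslash n$, $M/n$ and the rank of $\{n\}$, so every minor-closed class satisfies
\begin{equation}\label{eq:square}
x_n\le 2\bigl((n-1)!\,m_{n-1}\bigr)^2 .
\end{equation}

Theorem~\ref{thm:main} does not cover fields without a large subfield, such as $\mathbb Q$ and $\mathbb F_p(t)$, and for these the conjecture of \cite{MNW21} remains open. We also do not prove the finer asymptotic formula conjectured in \cite[Section~4]{Nelson}.

We add two elementary results. The first gives the exact range of the main theorem of \cite{MNW21}. The second, applied to the powers of two, disproves \cite[Conjecture~1.6]{MNW21}, which says that for every weakly fractal class $\Gamma_{\cM}(n)\to1$ along some arithmetic progression.

\begin{theorem}\label{thm:Pk}
The class $\cP_k$ is strongly fractal if and only if $k\ge2$.
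\end{theorem}

\begin{theorem}\label{thm:AP}
For every infinite set $B$ of positive integers there is an infinite minor-closed class $\cM_B$ such that $\Gamma_{\cM_B}(n)\to1$ along $B$ and $\Gamma_{\cM_B}(n)=0$ for all $n\notin B$.
\end{theorem}

\subsection*{Outline}
Nelson's dimension heuristic \cite[Section~4]{Nelson} suggests that a sparse paving matroid of rank $n/2$ with slightly fewer than $n^2/4$ random circuit-hyperplanes should be representable. We take twice that many. Deleting or contracting any element destroys about half of them, so all proper minors should be representable. By \eqref{eq:nelson}, there are so many such matroids that almost none is itself representable.

The work lies in proving representability. We start from a matrix in which a $1/\mathrm{poly}(n)$ fraction of the maximal minors vanish. It realises a constant-sum family of the kind used by Graham and Sloane \cite{GS}, through the classical group law on a nodal rational curve. We then deform the matrix so that exactly a prescribed set of minors stays zero. (Perturbation along independent differentials is a known way to produce many sign patterns; see Sauermann \cite{Sau}.) The differentials of the minors turn out to be explicit polynomials in two variables (Section~\ref{sec:criterion}). Lemma~\ref{lem:span} shows that nearly $n^2/4$ random ones are linearly independent. Lemma~\ref{lem:labels} uses $O(\log n)$ extra elements to ensure that they span none of the others.

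\subsection*{Sparse paving matroids}
Matroid terminology follows \cite{Oxley}. Let $|E|=n$ and $2\le r\le n-2$. Call a family $\cH$ of $r$-subsets of $E$ \emph{stable} if no two members meet in exactly $r-1$ elements. The $r$-subsets outside a stable family $\cH$ are the bases of a sparse paving matroid $M(\cH)$ on $E$. It has no loops or coloops, and its circuit-hyperplanes are the members of $\cH$. For $e\in E$ put
\[
\cH_e^+=\{S\in\cH:e\in S\},\qquad \cH_e^-=\{S\in\cH:e\notin S\}.
\]
The minors $M(\cH)\backslash e$ and $M(\cH)/e$ are sparse paving, with circuit-hyperplanes $\cH_e^-$ and $\{S-e:S\in\cH_e^+\}$ respectively (see \cite[Section~2]{MNW21}). In particular
\begin{equation}\label{eq:minors}
M(\cH)\backslash e=M(\cH_e^-)\backslash e,\qquad M(\cH)/e=M(\cH_e^+)/e .
\end{equation}

\section{A criterion for representability}\label{sec:criterion}

For an $r\times E$ matrix $A$ and an $r$-subset $S\subseteq E$, let $A_S$ be the submatrix with column set $S$, and let $p_S(A)=\det A_S$. The \emph{differential} of $p_S$ at $A$ is the linear form $\ell_S$ on $r\times E$ matrices defined by
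\[
p_S(A+\eps B)\equiv p_S(A)+\eps\,\ell_S(B)\pmod{\eps^2}.
\]
Thus $\ell_S(B)=\operatorname{tr}(\operatorname{adj}(A_S)B_S)$.

\begin{lemma}\label{lem:lift}
Let $K$ be a large field, let $A\in K^{r\times E}$, and let $\cZ=\{S:p_S(A)=0\}$. Let $\cH\subseteq\cZ$, and suppose that for every $T\in\cZ$ the forms $\ell_S$, $S\in\cH\cup\{T\}$, are linearly independent. Then there is $A'\in K^{r\times E}$ such that $p_S(A')=0$ if and only if $S\in\cH$.
\end{lemma}

\begin{proof}
Let $U$ be the common kernel of the forms $\ell_S$, $S\in\cH$. For $T\in\cZ-\cH$, the form $\ell_T$ is not in their span, so it is not identically zero on $U$. Since $K$ is infinite, there is $B_1\in U$ with $\ell_T(B_1)\ne0$ for all $T\in\cZ-\cH$.

Consider $A(\eps)=A+\sum_{j\ge1}\eps^jB_j$. The coefficient of $\eps^j$ in $p_S(A(\eps))$ is $\ell_S(B_j)$ plus a polynomial in the entries of $B_1,\dots,B_{j-1}$. The forms $\ell_S$, $S\in\cH$, are independent, so we can choose $B_2,B_3,\dots$ successively so that $p_S(A(\eps))=0$ for all $S\in\cH$.

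If $T\notin\cZ$, then $p_T(A(\eps))$ has a nonzero constant term. If $T\in\cZ-\cH$, then it has a nonzero linear term. So the system
\[
p_S=0\quad(S\in\cH),\qquad p_T\neq0\quad(T\notin\cH)
\]
has a solution over $K((\eps))$. As $K$ is large, it has one over $K$.
\end{proof}

This is the only place where we need more than that $K$ is infinite.

Given field elements $t_e$ indexed by a set, and a subset $S$ of that set, we write
\[
P_S(y)=\prod_{e\in S}(y-t_e).
\]

\begin{proposition}\label{prop:criterion}
Let $K$ be a large field, and let $F$ be a field of rational functions over $K$ in finitely many variables. Let $|E|=n$ and $2\le r\le n-2$. Let $t_e\in F^\times$, $e\in E$, be distinct, and let $\kappa\in F^\times$. Put
\[
\cZ=\Bigl\{S\subseteq E:|S|=r,\ \prod_{e\in S}t_e=\kappa\Bigr\},
\qquad
v_S=P_S(y)P_{E-S}(z)\in F[y,z].
\]
Then $\cZ$ is stable. If $\cH\subseteq\cZ$, and for every $T\in\cZ$ the polynomials $v_S$, $S\in\cH\cup\{T\}$, are linearly independent over $F$, then $M(\cH)$ is $K$-representable.
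\end{proposition}

\begin{proof}
The family $\cZ$ is stable because the $t_e$ are distinct.

We first reduce to the case $F=K$. Consider the following nonzero rational functions: $\kappa$; each $t_e$; each $t_e-t_f$ with $e\neq f$; each $\prod_{e\in S}t_e-\kappa$ with $S$ an $r$-set outside $\cZ$; and, for each $T\in\cZ$, one nonzero maximal minor of the coefficient matrix of $(v_S:S\in\cH\cup\{T\})$. As $K$ is infinite, we can give the variables values in $K$ at which all of these are defined and nonzero. This preserves $\cZ$ and all the hypotheses. So assume $F=K$.

Write $[y^r]g$ for the coefficient of $y^r$ in $g$, and let
\[
V=\{g\in K[y]:\deg g\le r,\ g(0)=(-1)^r\kappa\,[y^r]g\}.
\]
This space has dimension $r$. Choose a basis $g_1,\dots,g_r$, and let $A$ be the $r\times E$ matrix $(g_i(t_e))$.

Let $S$ be an $r$-subset of $E$. The left kernel of $A_S$ corresponds to the polynomials in $V$ that vanish at $t_e$ for all $e\in S$. Any such polynomial is a scalar multiple of $P_S$, and $P_S\in V$ if and only if $S\in\cZ$. So $p_S(A)=0$ if and only if $S\in\cZ$. In that case $A_S$ has rank $r-1$, and its left kernel is spanned by the coordinate vector $\alpha_S\in K^r$ of $P_S$.

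Now let $S\in\cZ$; we find the right kernel. For $\deg g\le r$, Lagrange interpolation at the $r+1$ distinct points $0$ and $t_e$ ($e\in S$) gives
\[
[y^r]g=\frac{g(0)}{P_S(0)}+\sum_{e\in S}\frac{g(t_e)}{t_eP_S'(t_e)} .
\]
Since $P_S(0)=(-1)^r\kappa$, the last sum is zero for every $g\in V$. Define $\beta_S\in K^E$ by
\[
\beta_S(e)=\frac{P_{E-S}(t_e)}{t_eP_E'(t_e)} .
\]
Then $\beta_S(e)=0$ for $e\notin S$, and $\beta_S(e)=1/(t_eP_S'(t_e))$ for $e\in S$. Hence the restriction $\beta_S|_S$ spans the right kernel of $A_S$. It follows that $\operatorname{adj}(A_S)=c_S\,(\beta_S|_S)\,\alpha_S^{\mathsf T}$ for some $c_S\ne0$, and so
\[
\ell_S(B)=c_S\,\alpha_S^{\mathsf T}B\beta_S .
\]

Identify the linear forms on $K^{r\times E}$ with $K^r\otimes K^E$, so that $\ell_S=c_S\,\alpha_S\otimes\beta_S$. The linear map
\[
K[z]_{\le n-r}\to K^E,\qquad q\mapsto\Bigl(\frac{q(t_e)}{t_eP_E'(t_e)}\Bigr)_{e\in E},
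\]
on polynomials of degree at most $n-r$ is injective, since $n-r<n$. Tensoring it with the coordinate map $V\to K^r$ gives an injective linear map that sends $v_S$ to $\alpha_S\otimes\beta_S$ for every $S\in\cZ$. So the hypothesis of Lemma~\ref{lem:lift} holds, and the resulting matrix $A'$ represents $M(\cH)$.
\end{proof}

\section{Two lemmas on set families}

The first lemma says that the polynomials attached to any dense family of sets span a space of nearly the largest possible dimension.

\begin{lemma}\label{lem:span}
Let $G$ be an $N$-element set, and let $t_e$, $e\in G$, be distinct elements of a field. Let $\cF$ be a nonempty family of $k$-subsets of $G$, and put $j=N-\log|\cF|$. Then
\begin{enumerate}
\item[(a)] $\rho(\cF):=\dim\spn\{P_X(y):X\in\cF\}\ge k+1-j$;
\item[(b)] $d(\cF):=\dim\spn\{P_X(y)P_{G-X}(z):X\in\cF\}\ge k(N-k)-2N(j+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
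Note that $j\ge 0$. We prove each part by induction on $N$; both hold for $N=0$. For $N\geq 1$ fix $e\in G$, and consider the following families on $G-e$:
\[
\cF^+=\{X-e:e\in X\in\cF\},\qquad \cF^-=\{X\in\cF:e\notin X\}.
\]

(a) Put $\rho=\rho(\cF)$. The claim is that $|\cF|\le2^{N-k+\rho-1}$. If $\cF^-$ is empty, then $\rho(\cF^+)=\rho$ and the claim follows by induction. Otherwise $\rho(\cF^-)\le\rho$ and $\rho(\cF^+)\le\rho-1$, because $P_X(t_e)=0$ exactly when $e\in X$. By induction each of $\cF^-$ and $\cF^+$ has at most $2^{N-k+\rho-2}$ members, and the claim follows.

(b) The statement is unchanged if we complement every set and interchange $y$ and $z$. So we may assume $|\cF^-|\ge|\cF^+|$. In particular $\cF^-$ is nonempty and $k\le N-1$.

Apply the substitution $z=t_e$ to the span in (b). The polynomials with $e\notin X$ are sent to zero, and they span a space of dimension $d(\cF^-)$. A polynomial with $e\in X$ is sent to a nonzero scalar multiple of $(y-t_e)P_{X-e}(y)$. Hence $d(\cF)\ge d(\cF^-)+\rho(\cF^+)$. Put $j^-=N-1-\log|\cF^-|\le j$. By induction,
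\begin{equation}\label{eq:ind}
d(\cF)\ge k(N-k)-k-2(N-1)(j^-+1)+\rho(\cF^+).
\end{equation}

Suppose $|\cF^+|\ge|\cF|/4$. Then $N-1-\log|\cF^+|\le j+1$, so (a) gives $\rho(\cF^+)\ge k-j-1$. By \eqref{eq:ind}, $d(\cF)\ge k(N-k)-(2N-1)(j+1)$.

Otherwise $|\cF^-|>3|\cF|/4$, so $j^-<j-\log(3/2)<j-\frac12$. By \eqref{eq:ind},
\[
d(\cF)\ge k(N-k)-2(N-1)(j+1)+(N-1-k).
\]
In both cases (b) follows.
\end{proof}

The second lemma provides a dense constant-sum family in which every element is used almost exactly half the time. For weights $\omega_e$ we write $\omega(X)=\sum_{e\in X}\omega_e$.

\begin{lemma}\label{lem:balanced}
For every sufficiently large $N$ there are an $N$-element set $G$, distinct integers $\omega_e$ $(e\in G)$, an integer $\sigma$, and a family $\cX$ of $\lfloor N/2\rfloor$-subsets of $G$ such that
\begin{enumerate}
\item[(i)] $\omega(X)=\sigma$ for all $X\in\cX$;
\item[(ii)] $|\cX|\ge2^N/N^6$;
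\item[(iii)] for each $e\in G$, the proportion of members of $\cX$ that contain $e$ is within $1/N$ of $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l=\lceil2\log N\rceil$ and $N_0=N-2(l+1)\ge N/2$. Let $G$ be the disjoint union of $[N_0]$ and $\{0,\dots,l\}\times\{1,-1\}$. Put $d_0=1$, and $d_i=2^{i-1}$ for $1\le i\le l$. Define
\[
\omega_e=2(2e-N_0-1)\quad(e\in[N_0]),\qquad \omega_{(i,s)}=C_i+sd_i,
\]
where the integers $C_0,\dots,C_l$ are chosen so that all weights are distinct. Let $\cX$ consist of the sets $Y\cup\{(0,s_0),\dots,(l,s_l)\}$, where $Y\subseteq[N_0]$, $|Y|=\lfloor N_0/2\rfloor$, and
\begin{equation}\label{eq:digits}
\omega(Y)+\sum_{i=0}^ls_id_i=0 .
\end{equation}
These sets have size $\lfloor N/2\rfloor$, and (i) holds with $\sigma=\sum_iC_i$.

For any $Y$ and $s_0$, the integer $\omega(Y)+s_0$ is odd and has absolute value less than $N^2\le2^l$. Every odd integer of absolute value less than $2^l$ has a unique expression $\sum_{i=1}^l\pm2^{i-1}$. So each pair $(Y,s_0)$ extends to exactly one solution of \eqref{eq:digits}. Since $2^l\le 2N^2$,
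\[
|\cX|=2\binom{N_0}{\lfloor N_0/2\rfloor}\ge\frac{2^{N_0+1}}{N}\ge\frac{2^N}{8N^5},
\]
which gives (ii).

It also follows that each $e\in[N_0]$ lies in a proportion $\lfloor N_0/2\rfloor/N_0$ of the members of $\cX$, and this is within $1/N$ of $1/2$. Finally, \eqref{eq:digits} is preserved if we reflect $Y$ by $e\mapsto N_0+1-e$ and change every sign $s_i$. So each $(i,s)$ lies in exactly half of the members of $\cX$.
\end{proof}

\section{The construction}\label{sec:construction}

Fix a large field $K$, and let $n$ be sufficiently large. Put
\[
b=\lceil2\log n\rceil,\qquad N=n-4b,\qquad k=\lfloor N/2\rfloor,\qquad r=k+2b=\lfloor n/2\rfloor .
\]
Take $G$, $\omega$, $\sigma$ and $\cX$ from Lemma~\ref{lem:balanced}. Let $L=\{f_i,f_i':i\in[2b]\}$ be a set of $4b$ new elements, and put $E=G\cup L$, so that $|E|=n$. For $J\subseteq[2b]$ write $L_J=\{f_i,f_i':i\in J\}$.

Let $\theta,\tau_1,\dots,\tau_{2b},\delta$ be independent indeterminates, and let
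\[
F_0=K(\theta),\qquad F_1=F_0(\tau_1,\dots,\tau_{2b}),\qquad F=F_1(\delta).
\]
We use Proposition~\ref{prop:criterion} with
\[
t_e=\theta^{\omega_e}\ \ (e\in G),\qquad t_{f_i}=\tau_i/\delta,\qquad t_{f_i'}=\tau_i^{-1}/\delta,\qquad \kappa=\theta^\sigma\delta^{-2b}.
\]
The $t_e$ are distinct and nonzero. Comparing exponents of the indeterminates shows that
\[
\cZ=\{X\cup L_J:\ X\subseteq G,\ |X|=k,\ \omega(X)=\sigma,\ J\subseteq[2b],\ |J|=b\}.
\]
We call $J$ the \emph{label} of $X\cup L_J$. For $X\subseteq G$ put
\[
u_X=P_X(y)P_{G-X}(z)\in F_0[y,z].
\]

Proposition~\ref{prop:criterion} imposes one condition for each of the exponentially many sets $T\in\cZ$. The next lemma shows that, when labels are distinct, a single independence condition implies all of them.

\begin{lemma}\label{lem:labels}
Let $S_a=X_a\cup L_{J_a}\in\cZ$ for $1\le a\le m$. Suppose that $J_1,\dots,J_m$ are distinct and that $u_{X_1},\dots,u_{X_m}$ are linearly independent over $F_0$. Then $M(\{S_1,\dots,S_m\})$ is $K$-representable.
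\end{lemma}

\begin{proof}
Put $q_i(y)=(y-\tau_i)(y-\tau_i^{-1})$ and
\[
w_J(y,z)=\prod_{i\in J}q_i(y)\prod_{i\in[2b]-J}q_i(z)\in F_1[y,z].
\]
Then
\[
v_{X\cup L_J}=\delta^{-4b}\,u_X(y,z)\,w_J(\delta y,\delta z).
\]
We have $w_J(0,0)=1$ and $w_J(1,0)=\prod_{i\in J}(2-\tau_i-\tau_i^{-1})$. The elements $2-\tau_i-\tau_i^{-1}$ are algebraically independent over $F_0$. So the polynomials $w_J$, $J\subseteq[2b]$, are linearly independent over $F_0$.

Let $S_0=X_0\cup L_{J_0}$ be a member of $\cZ$ different from $S_1,\dots,S_m$, and suppose that $v_{S_0},\dots,v_{S_m}$ are linearly dependent over $F$. Then there are $c_0,\dots,c_m\in F_1[\delta]$, not all divisible by $\delta$, such that
\begin{equation}\label{eq:relation}
\sum_{a=0}^mc_a(\delta)\,u_{X_a}(y,z)\,w_{J_a}(\delta y,\delta z)=0 .
\end{equation}
The elements $\gamma_a=c_a(0)\in F_1$ are not all zero. Setting $\delta=0$ in \eqref{eq:relation} gives
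\begin{equation}\label{eq:near}
\sum_{a=0}^m\gamma_au_{X_a}=0 .
\end{equation}
Next replace $(y,z)$ by $(y/\delta,z/\delta)$ in \eqref{eq:relation}, and multiply by $\delta^N$. For each $k$-subset $X$ of $G$, the polynomial
\[
\delta^Nu_X(y/\delta,z/\delta)=\prod_{e\in X}(y-\delta t_e)\prod_{e\in G-X}(z-\delta t_e)
\]
equals $y^kz^{N-k}$ at $\delta=0$. So setting $\delta=0$ and cancelling this monomial gives a second relation with the same coefficients:
\begin{equation}\label{eq:far}
\sum_{a=0}^m\gamma_aw_{J_a}=0 .
\end{equation}

The polynomials $u_{X_1},\dots,u_{X_m}$ have coefficients in $F_0$, so they remain independent over $F_1$. By \eqref{eq:near}, $\gamma_0\ne0$, and we may scale so that $\gamma_0=-1$. Now $(\gamma_1,\dots,\gamma_m)$ is the unique solution of $\sum_{a\ge1}\gamma_au_{X_a}=u_{X_0}$. This is a linear system over $F_0$, so every $\gamma_a$ lies in $F_0$.

Thus \eqref{eq:far} is a relation over $F_0$. Since the $w_J$ are independent over $F_0$ and $J_1,\dots,J_m$ are distinct, there is an index $a\ge1$ with $J_a=J_0$ and $\gamma_a=1$, and all the other $\gamma_i$ with $i\ge1$ are zero. Then \eqref{eq:near} gives $u_{X_0}=u_{X_a}$. Hence $X_0=X_a$ and $S_0=S_a$, a contradiction.

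The derivation of \eqref{eq:near}, with the term $a=0$ omitted, also shows that $v_{S_1},\dots,v_{S_m}$ are independent over $F$. So Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proposition}\label{prop:many}
There are at least $2^{n^3/2-O(n^2\log n)}$ stable families $\cH$ of $r$-subsets of $E$ such that $M(\cH_e^+)$ and $M(\cH_e^-)$ are $K$-representable for every $e\in E$.
\end{proposition}

\begin{proof}
Put
\[
D=\lfloor k(N-k)-2N(10\log n+1)\rfloor,\qquad h=D-\lceil n\log n\rceil .
\]
Then $h=n^2/4-O(n\log n)$ and $h\le N^2/4$.

Let $\Lambda$ be an $F_0$-subspace of $F_0[y,z]$ with $\dim\Lambda<D$. By Lemma~\ref{lem:span}(b), at most $2^N/n^{10}$ sets $X\in\cX$ satisfy $u_X\in\Lambda$. By Lemma~\ref{lem:balanced}(ii), a uniformly random $X\in\cX$ therefore satisfies
\begin{equation}\label{eq:spread}
\Pr[u_X\in\Lambda]\le n^{-4}.
\end{equation}

Since $\binom{2b}{b}\ge2^b\ge n^2\ge 2h$, we can fix distinct $b$-subsets $J_1,\dots,J_{2h}$ of $[2b]$ that form $h$ complementary pairs. Choose $X_1,\dots,X_{2h}$ independently and uniformly from $\cX$. Put $S_a=X_a\cup L_{J_a}$ and $\cH=\{S_1,\dots,S_{2h}\}$. Then $\cH\subseteq\cZ$, so $\cH$ is stable. For $e\in E$ let
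\[
I_e^+=\{a:e\in S_a\},\qquad I_e^-=\{a:e\notin S_a\}.
\]
We claim that, with probability $1-o(1)$, each of these $2n$ index sets $I$ has the property that $(u_{X_a}:a\in I)$ is linearly independent over $F_0$.

First we bound $|I|$. If $e\in L$, then $|I_e^\pm|=h\le D$. If $e\in G$, then $|I_e^\pm|$ is binomial with $2h\le n^2/2$ trials. By Lemma~\ref{lem:balanced}(iii), its mean is at most $h+2h/N\le h+n$. Hoeffding's inequality \cite{Hoeffding} states that a binomial variable with $q$ trials exceeds its mean by $s\geq 0$ or more with probability at most $\exp(-2s^2/q)$. Hence
\[
\Pr\bigl[|I_e^\pm|>D\bigr]\le\exp\bigl(-4(\log n-1)^2\bigr)=o(1/n).
\]
So with probability $1-o(1)$ all $2n$ index sets have size at most $D$.

Next, fix $e$, a sign, and $a\in[2h]$. Let $\Lambda$ be the span of the $u_{X_c}$ with $c<a$ and $c\in I_e^\pm$. It depends only on $X_1,\dots,X_{a-1}$. By \eqref{eq:spread}, the event that $\dim\Lambda<D$ and $u_{X_a}\in\Lambda$ has probability at most $n^{-4}$. There are $2n\cdot2h\le n^3$ such events, so with probability at least $1-1/n$ none occurs.

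Suppose that none occurs and that $|I|\le D$. Each $a\in I$ has fewer than $D$ predecessors in $I$, so $u_{X_a}$ lies outside the span of the corresponding polynomials. This proves the claim.

By the claim and Lemma~\ref{lem:labels}, at least half of the $|\cX|^{2h}$ sequences $(X_1,\dots,X_{2h})$ give a family $\cH$ with the required property. Different sequences give different families, because $S_a$ is the only member of $\cH$ with label $J_a$. Finally,
\[
\log\bigl(\tfrac12|\cX|^{2h}\bigr)\ge2h(N-6\log N)-1=\tfrac12n^3-O(n^2\log n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every member of $\cM$ is representable, so $m_n\le R_n$. By \eqref{eq:nelson} and \eqref{eq:square},
\begin{align*}
\log m_n&\le\tfrac14n^3-\tfrac38n^2\log n+O(n^2),\\
\log x_n&\le\tfrac12n^3-\tfrac34n^2\log n+O(n^2).
\end{align*}

For the lower bounds, let $Q_n$ be the number of families $\cH$ as in Proposition~\ref{prop:many}, and fix $e\in E$. Each such family is determined by the pair $(M(\cH_e^+),M(\cH_e^-))$. Both matroids are $K$-representable and sparse paving, so they are members of $\cM$ with ground set $E$. Therefore $(n!\,m_n)^2\ge Q_n$, which gives
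\[
\log m_n\ge\tfrac14n^3-O(n^2\log n).
\]

The $Q_n$ matroids $M(\cH)$ are distinct. By \eqref{eq:minors}, all their proper minors are $K$-representable and sparse paving, and so lie in $\cM$. At most $R_n$ of the matroids $M(\cH)$ are representable. Each of the others is an excluded minor for $\cM$ that is sparse paving and representable over no field. These fall into at least $(Q_n-R_n)/n!$ isomorphism classes. Since $R_n=o(Q_n)$ by \eqref{eq:nelson}, we obtain
\[
\log x_n\ge\tfrac12n^3-O(n^2\log n).\qedhere
\]
\end{proof}

\section{The two elementary results}

\begin{proof}[Proof of Theorem~\ref{thm:Pk}]
The case $k\ge3$ is \cite[Theorem~1.3]{MNW21}.

Let $k=2$. We refine the Venn-diagram count used there. An $n$-element member of $\cP_2$ is determined up to isomorphism by its rank, its number of circuit-hyperplanes and, if there are two, the size of their intersection. So $m_n=O(n^2)$.

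There are $\Omega(n^3)$ solutions of $2(b_1+b_2+b_3)+3c=n$ in positive integers. Given one, partition an $n$-set into parts $A_1,A_2,A_3,B_1,B_2,B_3$ with $|B_i|=b_i$ and $|A_i|=b_i+c$. Put
\[
C_i=A_i\cup\bigcup_{j\ne i}B_j\qquad(i=1,2,3).
\]
These sets all have size $b_1+b_2+b_3+c$, and $C_i-C_j=A_i\cup B_j$ has at least two elements for $i\ne j$. So they form a stable family. Every element lies in one or two of them, so $M(\{C_1,C_2,C_3\})$ is an excluded minor for $\cP_2$. Its isomorphism class determines the multiset $\{b_1,b_2,b_3\}$, which consists of the sizes of the pairwise intersections. Each isomorphism class therefore arises at most six times, and $x_n=\Omega(n^3)$. Thus $\cP_2$ is strongly fractal.

The class $\cP_0$ of uniform matroids has the single excluded minor $U_{0,1}\oplus U_{1,1}$, so it is not strongly fractal. For $k=1$, recall that the excluded minors for the class of all sparse paving matroids are $U_{0,1}\oplus U_{2,2}$ and its dual. So an excluded minor for $\cP_1$ with $n\ge4$ elements is sparse paving and has at least two circuit-hyperplanes. In particular its rank and corank are at least two. By minimality, each element lies in at most one circuit-hyperplane and outside at most one. Hence there are exactly two, and they are complementary. Thus $x_n\le1$ for $n\geq 4$, while $m_n\ge n+1$.
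\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AP}]
Let $\cM_B$ consist of the matroids $M$ such that every minor of $M$ (including $M$ itself) whose number of elements lies in $B$ belongs to $\cP_2$. This class is minor-closed and contains $\cP_2$.

If $n\notin B$, then an $n$-element matroid whose proper minors all lie in $\cM_B$ itself lies in $\cM_B$. So $\Gamma_{\cM_B}(n)=0$.

If $n\in B$, then $\cM_B$ and $\cP_2$ have the same $n$-element members, and every $n$-element excluded minor for $\cP_2$ is an excluded minor for $\cM_B$. So $\Gamma_{\cM_B}(n)\ge\Gamma_{\cP_2}(n)$, which tends to $1$ by Theorem~\ref{thm:Pk}.
\end{proof}

\end{document}
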